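\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}
\advance\hoffset-15mm \advance\textwidth30mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[A short proof of the Tits' type alternative]{A short proof of the Tits' type alternative for toric affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Arzhantsev and Zaidenberg, finitely many root subgroups acting on a toric affine variety generate either a unipotent algebraic group, or a group with a non-abelian free subgroup. We give a short elementary proof. It rests on one inequality between integers and one choice of a grading, and uses neither Lie algebras, nor Cox rings, nor the Jung--van der Kulk Theorem. It also provides explicit free generators, and allows the variety to have a torus factor.
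\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\kk$ is an algebraically closed field of characteristic zero, and $\mathbb{G}_a$ is its additive group. Let $X$ be a toric affine variety over $\kk$. A \emph{root subgroup} of $\Aut(X)$ is the image of an effective regular $\mathbb{G}_a$-action on $X$, provided this image is normalized by the acting torus. Our aim is to give a simple proof of the following result of I.~Arzhantsev and M.~Zaidenberg \cite[Thm.~1.1]{AZ}.

\begin{theorem}\label{thm:main}
Let $X$ be a toric affine variety, and let $G=\langle U_1,\ldots,U_s\rangle$ be the group generated by root subgroups $U_1,\ldots,U_s$ of $\Aut(X)$. Then one of the following holds:
\begin{itemize}
\item[(i)] $G$ is a unipotent algebraic group acting regularly on $X$;
\item[(ii)] $G$ has a free subgroup of rank two.
\end{itemize}
\end{theorem}

In \cite{AZ} the variety $X$ is supposed to have no torus factor; we do not need this assumption. The theorem was motivated by the following consequence \cite[Cor.~1.2]{AZ}.

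\begin{corollary}\label{cor:transitive}
If the group $G$ of Theorem~\ref{thm:main} acts doubly transitively on an orbit which is not a point, then $G$ has a free subgroup of rank two.
\end{corollary}

Let us review the earlier work. The model for Theorem~\ref{thm:main} is the alternative of J.~Tits for linear groups \cite{Tit}; see \cite{Lam,Can} for its analogs for automorphisms of the affine plane and for birational transformations of surfaces. The proof in \cite{AZ} begins by lifting $G$ to the spectrum of the Cox ring. For two root subgroups, a free subgroup is obtained in three separate cases, by means of a degree count, of the Jung--van der Kulk Theorem, and of a surjection onto $\mathrm{SL}_2(\ZZ)$, respectively. For more generators one studies all the root derivations in the Lie algebra $L$ generated by the $\mathrm{Lie}(U_i)$. If no two of them fall under these three cases, then $L$ is shown to be finite dimensional and nilpotent, and is integrated with the help of the Baker--Campbell--Hausdorff and Zassenhaus formulas.

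Several shortcuts are known for the second part of that proof. I.~Arzhantsev, S.~Gaifullin and V.~Lopatkin \cite[Sect.~3]{AGL} gave a short proof of the criterion of \cite{ALS,AZ} for $L$ to be finite dimensional. The integration of $L$ can be replaced by finiteness results on triangular automorphisms \cite[Prop.~15.2.5]{FK}, \cite{AS}, or by general algebraicity theorems \cite[Thms.~A and~B]{KZ}, \cite{CKRS}. These results do not produce free subgroups. To our knowledge, the only route to alternative (ii) so far has been the passage to a pair of root derivations via iterated Lie brackets, followed by the analysis of two root subgroups.

We work with the given generators only. They are the vertices of a directed graph $\Gamma$, see Definition~\ref{def:graph}. If $1\to2\to\cdots\to r\to1$ is a shortest oriented cycle of $\Gamma$, then for explicit $u_i\in U_i$ the two elements
\[
(u_2\cdots u_{r-1})^{-1}\,u_1\,(u_2\cdots u_{r-1})\quad\text{and}\quad u_r
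\]
generate a free group of rank two. This is the new point of the paper. It is proved by a ping-pong on $\ZZ^r$, which is the same for all lengths $r$ and all roots. If $\Gamma$ has no oriented cycle, then the derivations generating the $U_i$ lower a suitable degree, and $G$ becomes a group of unitriangular matrices.

Several ingredients are borrowed. Up to orientation, $\Gamma$ is the graph of \cite[Sect.~3]{AGL}, which goes back to the cycles of \cite{ALS,AZ}; shortest cycles are used in \cite{AGL} as well. Our inequality is modeled on the classical ping-pong proof of Sanov's theorem on integer matrices, see \cite{San} and \cite[Sect.~II.B]{Har}. The morphism $\pi$ in Section~\ref{sec:cycle} is a variant of the specialization of total coordinates in \cite[Sect.~3]{AZ}. The grading in Section~\ref{sec:acyclic} adapts the weighted degree used for triangular automorphisms in \cite{FK}.

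The paper is organized as follows. Section~\ref{sec:prelim} recalls the standard description of root subgroups. Sections~\ref{sec:cycle} and~\ref{sec:acyclic} treat the graphs with and without oriented cycles, respectively; together they prove Theorem~\ref{thm:main}. Corollary~\ref{cor:transitive} is deduced in Section~\ref{sec:transitive}. Apart from the facts in Section~\ref{sec:prelim}, we only use textbook properties of linear algebraic groups.

\section{Preliminaries from toric geometry}\label{sec:prelim}

\subsection{Toric affine varieties}
As in \cite{AZ}, toric varieties are normal; see however Remark~\ref{rem:nonnormal}. Denote by $N$ and $N^\vee$ the lattices of one-parameter subgroups and of characters of the acting torus, and by $\langle\cdot,\cdot\rangle$ their pairing. There is a pointed rational polyhedral cone $\Delta_{\mathbb{Q}}\subset N\otimes\mathbb{Q}$ such that
\[
\OO(X)=\bigoplus_{m\in\Delta^\vee}\kk\chi^m,\qquad \chi^m\chi^{m'}=\chi^{m+m'},
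\]
where $\Delta^\vee$ is the finitely generated monoid of all $m\in N^\vee$ which are nonnegative on $\Delta_{\mathbb{Q}}$; see \cite[Ch.~1]{CLS}. The primitive lattice vectors on the extremal rays of $\Delta_{\mathbb{Q}}$ are the \emph{ray generators}. Since $\Delta_{\mathbb{Q}}$ is pointed, its dual cone has an interior lattice point $m_0\in\Delta^\vee$, and
\begin{equation}\label{eq:interior}
\langle\rho,m_0\rangle>0\quad\text{for every ray generator }\rho.
\end{equation}

\subsection{Root subgroups and their graph}
The classification of root subgroups goes back to M.~Demazure \cite{Dem}; see \cite[Thm.~2.7]{Lie} for the affine case. It says that for each $i=1,\ldots,s$ the group $U_i$ acts on $\OO(X)$ by the operators $\exp(t\partial_i)$, $t\in\kk$, where $\partial_i$ is a locally nilpotent derivation of the form
\begin{equation}\label{eq:derivation}
\partial_i(\chi^m)=\langle\rho_i,m\rangle\chi^{m+e_i}.
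\end{equation}
Here $\rho_i$ is a ray generator, and the \emph{Demazure root} $e_i\in N^\vee$ satisfies
\begin{equation}\label{eq:root}
\langle\rho_i,e_i\rangle=-1,\qquad \langle\rho,e_i\rangle\ge0\quad\text{for every ray generator }\rho\ne\rho_i.
\end{equation}
Notice that $\rho_1,\ldots,\rho_s$ need not be distinct.

\begin{definition}\label{def:graph}
Let $\Gamma$ be the directed graph with vertices $1,\ldots,s$ which has an edge $i\to j$ if and only if $\langle\rho_j,e_i\rangle>0$. By \eqref{eq:root}, it has no loops.
\end{definition}

\section{Free subgroups for a cycle of root subgroups}\label{sec:cycle}

In this section we suppose that $\Gamma$ has an oriented cycle. We choose a shortest one, and renumber the $U_i$ so that it reads $1\to2\to\cdots\to r\to1$, where $r\ge2$. Indices are taken in $\{1,\ldots,r\}$ modulo $r$, and maps are composed from right to left.

\begin{proposition}\label{prop:free}
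Define $u_i\in U_i$ by $u_i^*=\exp(3\partial_i)$, and let $h=u_2\cdots u_{r-1}$, with $h=\mathrm{id}$ for $r=2$. Then $h^{-1}u_1h$ and $u_r$ generate a free group of rank two.
\end{proposition}

\begin{proof}
Let $c_i=\langle\rho_{i+1},e_i\rangle\ge1$. Consider the automorphisms of $\mathbb{A}^r$
\[
v_i\colon(x_1,\ldots,x_r)\mapsto(x_1,\ldots,x_i+3x_{i+1}^{c_i},\ldots,x_r),\qquad i=1,\ldots,r,
\]
and the morphism
\[
\pi\colon\mathbb{A}^r\to X,\qquad \pi^*(\chi^m)=x_1^{\langle\rho_1,m\rangle}\cdots x_r^{\langle\rho_r,m\rangle},\quad m\in\Delta^\vee.
\]

\medskip
\noindent{\bf Claim 1.} \emph{One has $u_i\circ\pi=\pi\circ v_i$ for $i=1,\ldots,r$.}

\medskip
\noindent\emph{Proof of Claim 1.}
The only edges between the vertices $1,\ldots,r$ are those of our cycle, since any other edge would close up a shorter cycle. So $\langle\rho_j,e_i\rangle\le0$ for $j\ne i,i+1$. If this number were negative, then $\rho_j=\rho_i$ by \eqref{eq:root}, and $i-1\to j$ would be an extra edge. Hence it is zero. Now \eqref{eq:derivation} gives
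\[
\pi^*(\partial_i\chi^m)=\langle\rho_i,m\rangle\,x_i^{-1}x_{i+1}^{c_i}\,\pi^*(\chi^m)
=x_{i+1}^{c_i}\frac{\partial}{\partial x_i}\,\pi^*(\chi^m).
\]
Since $v_i^*=\exp(3x_{i+1}^{c_i}\partial/\partial x_i)$, we obtain $\pi^*\circ u_i^*=v_i^*\circ\pi^*$. \qed

\medskip
The $v_i$ restrict to bijections of $\ZZ^r\subset\mathbb{A}^r$. For $x\in\ZZ^r$ let $\|x\|=\max_j|x_j|$, and set
\[
P_i=\{x\in\ZZ^r \,:\, |x_i|=\|x\|\},\qquad
g=v_2\cdots v_{r-1},\qquad a=g^{-1}v_1g,\qquad b=v_r.
\]

\medskip
\noindent{\bf Claim 2.} \emph{Let $n$ be a nonzero integer. Applied to $x\in P_r$, the map $a^n$ changes only the coordinate $x_1$. Applied to $x\in P_1$, the map $b^n$ changes only the coordinate $x_r$. In both cases the new coordinate has absolute value at least $2\|x\|$. In particular, $a^n(P_r)\subset P_1$ and $b^n(P_1)\subset P_r$.}

\medskip
\noindent\emph{Proof of Claim 2.}
The map $v_i^n$ changes only the $i$th coordinate. For $x\in P_{i+1}$ its new value satisfies
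\[
|x_i+3nx_{i+1}^{c_i}|\ge3\|x\|^{c_i}-\|x\|\ge2\|x\|.
\]
Taking $i=r$ gives the assertion on $b^n$. For any $i$ we get
\begin{equation}\label{eq:step}
x\in P_{i+1}\quad\Longrightarrow\quad v_i^n(x)\in P_i\quad\text{and}\quad\|v_i^n(x)\|\ge2\|x\|.
\end{equation}
Let now $x\in P_r$. Applying \eqref{eq:step} successively to $v_{r-1},\ldots,v_2$ and $v_1^n$, we see that the point $y=v_1^ng(x)$ satisfies $|y_1|=\|y\|\ge2\|x\|$. This point differs from $g(x)$ only in the first coordinate. The maps $v_2,\ldots,v_{r-1}$ neither change the first coordinate nor use it to compute the others. Therefore
\[
a^n(x)=g^{-1}(y)=(y_1,x_2,\ldots,x_r),
\]
as required. \qed

\medskip
Let $w$ be a nonempty reduced word in two letters, so that $w(a,b)$ is an alternating product of nonzero powers of $a$ and $b$. Apply these powers one after another to the point $p=(1,\ldots,1)\in P_1\cap P_r$. Claim~2 applies at each step. Thus, each step at least doubles the absolute value of one coordinate, and keeps the other coordinates. By \eqref{eq:interior}, the monomial $f=\pi^*(\chi^{m_0})$ involves all the variables. Hence $f(p)=1$, while $f(w(a,b)(p))$ is an integer of absolute value at least $2$. These values are distinct in $\kk$, and so, by Claim~1,
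\[
w(h^{-1}u_1h,\,u_r)\big(\pi(p)\big)=\pi\big(w(a,b)(p)\big)\ne\pi(p).
\]
Consequently, $w(h^{-1}u_1h,\,u_r)\ne\mathrm{id}$.
\end{proof}

\begin{example}\label{ex:triangle}
Let $X=\mathbb{A}^3$ and
\[
\partial_1=y^{c_1}\frac{\partial}{\partial x},\qquad
\partial_2=z^{c_2}\frac{\partial}{\partial y},\qquad
\partial_3=x^{c_3}\frac{\partial}{\partial z},\qquad c_1,c_2,c_3\ge1.
\]
Then $\Gamma$ is the cycle $1\to2\to3\to1$. By Proposition~\ref{prop:unipotent} below, any two of the $U_i$ generate a unipotent algebraic group. The free generators given by Proposition~\ref{prop:free} are
\[
\big(x+3(y+3z^{c_2})^{c_1},\,y,\,z\big)\quad\text{and}\quad\big(x,\,y,\,z+3x^{c_3}\big).
\]
\end{example}

\section{From acyclicity to unipotent groups}\label{sec:acyclic}

\begin{proposition}\label{prop:unipotent}
If $\Gamma$ has no oriented cycle, then $G$ is a unipotent algebraic group acting regularly on $X$.
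\end{proposition}

\begin{proof}
Renumber the vertices so that $j<i$ for every edge $i\to j$. Then $\langle\rho_j,e_i\rangle\le0$ for $j>i$. Choose successively positive integers $d_1,\ldots,d_s$ with $d_i>\sum_{j<i}d_j\langle\rho_j,e_i\rangle$, and let $\lambda=\sum_jd_j\rho_j$. One has
\[
\langle\lambda,e_i\rangle\le\sum_{j<i}d_j\langle\rho_j,e_i\rangle-d_i<0,\qquad i=1,\ldots,s.
\]
Thus, $\deg(\chi^m)=\langle\lambda,m\rangle$ defines a grading of $\OO(X)$ by nonnegative integers, and every $\partial_i$ strictly lowers the degree.

Pick characters $\chi^{m_1},\ldots,\chi^{m_q}$ generating the algebra $\OO(X)$, and let $V$ be the span of all the functions
\[
\partial_{i_1}\cdots\partial_{i_l}(\chi^{m_j}),\qquad l\ge0,\quad j=1,\ldots,q.
\]
Such a function is a scalar multiple of a character, and vanishes once $l>\deg(\chi^{m_j})$. So $V$ has a finite basis of characters, which we order by nondecreasing degree. Every $\partial_i$ preserves $V$ and has a strictly upper triangular matrix in this basis. Hence $G$ acts on $V$, via $\gamma\mapsto(\gamma^{-1})^*|_V$, by upper unitriangular matrices. This representation is faithful, because $V$ generates $\OO(X)$.

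The image $\{\exp(t\partial_i|_V)\,:\,t\in\kk\}$ of $U_i$ is a closed connected subgroup of $\mathrm{GL}(V)$. In a linear algebraic group, a subgroup generated by closed connected subgroups is closed and connected \cite[Sect.~7.5]{Hum}. Thus, $G$ is identified with a closed connected subgroup of the unitriangular group, and so, it is a unipotent algebraic group. Its action on $X$ is regular, since the evaluation map $X\to V^*$ is a $G$-equivariant closed embedding.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
If $\Gamma$ has an oriented cycle, then (ii) holds by Proposition~\ref{prop:free}. Otherwise, (i) holds by Proposition~\ref{prop:unipotent}. \qed

\begin{remark}\label{rem:nonnormal}
The theorem holds for a non-normal toric affine variety $X$ as well. Indeed, the $U_i$ lift to root subgroups of the normalization $\tilde X$, which generate a group isomorphic to $G$. Define $\Gamma$ by means of $\tilde X$. If $\Gamma$ has an oriented cycle, apply Proposition~\ref{prop:free} to $\tilde X$. Otherwise, the proof of Proposition~\ref{prop:unipotent} applies unchanged to the subalgebra $\OO(X)\subset\OO(\tilde X)$, which is stable under the $\partial_i$ and is generated by finitely many characters.
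\end{remark}

\section{Doubly transitive actions}\label{sec:transitive}

For completeness we derive the corollary, following \cite[Sect.~5.1]{AZ}.

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:transitive}.}
By Theorem~\ref{thm:main}, it is enough to exclude case (i). In that case $G$ is connected and nilpotent. So the orbit $O$ in question is infinite, and $G$ induces on $O$ a nontrivial nilpotent permutation group. Take a central element $z\ne1$ of the latter group and a point $x\in O$ with $z(x)\ne x$. The stabilizer of $x$ fixes $z(x)$, and so, it is not transitive on the infinite set $O\setminus\{x\}$. This contradicts double transitivity. \qed

\begin{thebibliography}{99}

\bibitem{AGL} I.~Arzhantsev, S.~Gaifullin, and V.~Lopatkin, \emph{On finite-dimensional homogeneous Lie algebras of derivations of polynomial rings}, arXiv:2408.05627.

\bibitem{ALS} I.~Arzhantsev, A.~Liendo, and T.~Stasyuk, \emph{Lie algebras of vertical derivations on semiaffine varieties with torus actions}, J. Pure Appl. Algebra 225 (2021); arXiv:1902.01523.

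\bibitem{AS} I.~Arzhantsev and K.~Shakhmatov, \emph{Some finiteness results on triangular automorphisms}, arXiv:2011.01202.

\bibitem{AZ} I.~Arzhantsev and M.~Zaidenberg, \emph{Tits-type alternative for groups acting on toric affine varieties}, Int. Math. Res. Not. IMRN (2022); arXiv:2003.00037.

\bibitem{Can} S.~Cantat, \emph{Sur les groupes de transformations birationnelles des surfaces}, Ann. of Math. (2) 174 (2011), 299--340.

\bibitem{CKRS} S.~Cantat, H.~Kraft, A.~Regeta, and I.~van Santen, \emph{Solvable automorphism groups of varieties}, arXiv:2605.13515.

\bibitem{CLS} D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, \emph{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., Providence, RI, 2011.

\bibitem{Dem} M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

\bibitem{FK} J.-P.~Furter and H.~Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175.

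\bibitem{Har} P.~de la Harpe, \emph{Topics in Geometric Group Theory}, University of Chicago Press, Chicago, 2000.

\bibitem{Hum} J.~E.~Humphreys, \emph{Linear Algebraic Groups}, Grad. Texts in Math. 21, Springer, New York, 1975.

\bibitem{KZ} H.~Kraft and M.~Zaidenberg, \emph{Algebraically generated groups and their Lie algebras}, J. London Math. Soc. (2024); arXiv:2203.11356.

\bibitem{Lam} S.~Lamy, \emph{L'alternative de Tits pour $\mathrm{Aut}[\mathbb{C}^2]$}, J. Algebra 239 (2001), 413--437.

\bibitem{Lie} A.~Liendo, \emph{Affine $\mathbb{T}$-varieties of complexity one and locally nilpotent derivations}, Transform. Groups 15 (2010), 389--425.

\bibitem{San} I.~N.~Sanov, \emph{A property of a representation of a free group}, Dokl. Akad. Nauk SSSR 57 (1947), 657--659.

\bibitem{Tit} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

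\end{document}
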